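\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amsmath,amssymb,natbib,fullpage}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\fhat}{\widehat{f}}
\newcommand{\ghat}{\widehat{g}}
\newcommand{\mhat}{\widehat{m}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{algorithm}{Algorithm}

\title{A short proof that the Projected Covariance Measure\\
attains the minimax separation rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Whether a variable $X$ helps to predict a response $Y$, once covariates $Z$ are
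known, is a basic question in regression. The Projected Covariance Measure of
Lundborg, Kim, Shah and Samworth tests this without a parametric model. Those
authors show that, with spline regressions, its power tends to one at the minimax
separation rate $n^{-4s/(4s+d)}$, where $s$ is the H\"older smoothness and $d$ is
the dimension of $(X,Z)$. In this work we give a short, self-contained proof of
that theorem. After conditioning on the training covariates, each regression is a
bounded linear map, and two second-moment bounds finish the argument. The proof
gives a finite-sample bound on the Type II error. It also needs less than the
original: $s>d/4$ replaces $s\geq 3d/4$, and the conditional density of $X$ given
$Z$ need not be smooth.
\end{abstract}

\section{Introduction}

An analyst who has fitted a regression often wishes to know whether some of the
predictors could have been left out. Suppose that we observe independent copies
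of $(X,Y,Z)\in\R^{d_X}\times\R\times\R^{d_Z}$, and write
\[
g(X,Z):=\E(Y\mid X,Z),\qquad m(Z):=\E(Y\mid Z),\qquad h:=g-m .
\]
Leaving out $X$ raises the best achievable mean squared prediction error by
\[
\tau:=\E\{h(X,Z)^2\}.
\]
The null hypothesis of conditional mean independence is that $\tau=0$, and one
would like a test to detect values of $\tau$ that are as small as possible.

\citet{LKSS}, henceforth LKSS, proposed the \emph{Projected Covariance Measure}
(PCM) for this problem. It learns $h$ on one part of the data, and asks on another
part whether the learned function is correlated with $Y$ after adjustment for $Z$.
Their main optimality result, Theorem~7 of that paper, concerns the version built
from spline regressions. It states that, over a H\"older class of smoothness
$s\geq 3d/4$ with $d:=d_X+d_Z$, the power tends to one uniformly whenever
$\tau\gg n^{-4s/(4s+d)}$. This matches the lower bound in their Proposition~8.

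The proof in LKSS is long. It splits the numerator of the statistic into eight
terms, and bounds the denominator by eight more. These are controlled through an
analysis of spline regression whose response is itself a fitted spline, and two
refined bounds on products of errors. Those results rest in turn on the stability
of the B-spline basis, the matrix law of large numbers of \citet{Rudelson}, and
the supremum norm bound for spline projections of \citet{Huang}. Our purpose is to
prove the theorem, for the same test, without this machinery.

\subsection{Outline of the approach and contributions}

The PCM is a studentised average of the products
$\{Y_i-\mhat(Z_i)\}\,u(X_i,Z_i)$. Here $\mhat$ estimates $m$, and $u$ is what
remains of an estimate $\ghat$ of $g$ after two successive regressions on $Z$.
Our proof rests on two observations.
\begin{itemize}
\item \textbf{The nested regressions need not be accurate.} Given the training
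covariates, $u=A\ghat$ for a fixed linear operator $A$. With high probability its
norm is at most $4$, because least squares is a projection. Moreover, $A$ only
subtracts functions of $Z$, and these are orthogonal to $h$. Thus $A$ preserves
the signal and inflates the noise by at most a constant factor.
\item \textbf{The noise is small in each direction.} With a basis of size of order
$M$, the noise in $u$ may have squared norm of order $M/n$, which can far exceed
$\tau$. Along any one direction, however, its variance is $O(1/n)$, and the same is
true for $\mhat$. The two noises are independent, so their inner product is only of
order $\sqrt{M}/n$.
\end{itemize}
Balancing $\sqrt M/n$ against the squared bias $M^{-2s/d}$ gives the minimax rate.

The rest of the paper is arranged as follows. Section~\ref{sec:pcm} describes the
test. Section~\ref{sec:power} states a finite-sample power bound
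(Theorem~\ref{thm:main}) and deduces Theorem~7 of LKSS under weaker conditions
(Corollary~\ref{cor:rate}). Section~\ref{sec:conclusion} mentions some open
directions. The proofs are in Section~\ref{sec:proofs} of the supplementary
material. They use two classical lemmas, both proved in Section~\ref{sec:aux}, so
that beyond elementary calculus and probability we quote only Bernstein's
inequality and the basic properties of the cardinal B-spline.
Section~\ref{sec:discussion} discusses two parts of LKSS that we avoid: an
inclusion of spline spaces that requires repeated knots, and the general Type~I
error theorem, which requires an additional condition.

\subsection{Literature review}

The PCM extends the Generalised Covariance Measure of \citet{ShahPeters}. The test
and its rate are due to LKSS, whose proof is the only earlier one that we know of.
Recent work on the same testing problem, such as \citet{LeeZhang} and
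\citet{SongYuan}, studies different statistics.

Several of our ingredients have clear antecedents. \citet{NeweyRobins} showed that
fitting two regressions on separate samples makes the inner product of their
errors smaller than the Cauchy--Schwarz inequality suggests, and one of the product
bounds in LKSS is adapted from their work. \citet{McClean} extend this idea to other
smoothers by averaging over the training data and exploiting covariances of order
$1/n$. Our second observation is a form of the same principle. A similar variance
calculation underlies the cross U-statistics of \citet{KimRamdas}. Analysing least
squares on an event where the empirical and population norms are comparable is
standard; see \citet{Huang} and \citet{Cohen}. Our proof of the spline
approximation bound follows the quasi-interpolation method of \citet{deBoorFix}.
What we add is the first observation above, and the resulting reduction of the
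theorem to two moment bounds.

\subsection{Preliminaries and notation}\label{sec:notation}

Throughout, $(X,Z)$ has a density on $[0,1]^d$, and we discard the null set on
which some coordinate equals $1$. We usually suppress dependence on the
distribution $P$ of $(X,Y,Z)$. The symbols $\ip{\cdot}{\cdot}$ and $\|\cdot\|$
denote the $L_2(P)$ inner product and norm for functions of $(x,z)$, among which we
count functions of $z$ alone. Thus $\|h\|^2=\tau$, and $h$ is orthogonal to every
square-integrable function of $z$. We write $\|\cdot\|_\infty$ for the supremum
norm and $|\cdot|$ for the Euclidean norm. We set $0/0:=0$ and
$\pm a/0:=\pm\infty$ for $a>0$.

For $s>0$, let $s_0:=\lceil s\rceil-1$. For $f:[0,1]^p\to\R$, we write
$\|f\|_{\mathcal H_s}\leq C$ if $f$ is $s_0$ times differentiable and each of its
partial derivatives $Df$ of order $s_0$ satisfies $\|Df\|_\infty\leq C$ and
$|Df(x)-Df(x')|\leq C|x-x'|^{s-s_0}$ for all $x,x'$.

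Fix integers $r\geq1$ and $N\geq0$, and put $J:=N+1$ and $M:=J^d$. The knots
$1/J,\dots,N/J$ cut $[0,1)^p$ into $J^p$ half-open cubes, which we call
\emph{cells}. A univariate spline of order $k$ is a polynomial of degree less than
$k$ on each cell and, if $k\geq2$, has $k-2$ continuous derivatives. Let
$\Sp^p_{k,N}$ be the span of the $p$-fold tensor products of such splines, and set
\[
\V:=\Sp^d_{r,N},\qquad \V_Z:=\Sp^{d_Z}_{r,N},\qquad \W:=\Sp^{d_Z}_{2r-1,N}.
\]
All three are subspaces of the space $\U$ of functions that, on each of the $M$
cells of $[0,1)^d$, are polynomials of degree at most $2r-2$ in each coordinate.
Members of $\U$ need not be continuous.

Finally, $a\lesssim b$ means that $a\leq C'b$, where $C'$ depends only on $d,r,s$
and the constants $c,C$ in Assumption~\ref{ass} below. For positive sequences,
$a_n\asymp b_n$ means that $a_n/b_n$ is bounded away from zero and infinity.

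\section{Projected covariance measure}\label{sec:pcm}

The following is Algorithm~2 of LKSS, computed using spline regressions as in their
Section~5. Every regression is by ordinary least squares; if a fit is not unique,
any measurable choice may be made.

\begin{algorithm}[PCM with spline regressions]\label{alg}
Split $4n$ independent copies of $(X,Y,Z)$ into samples
$\D_j=(X_i,Y_i,Z_i)_{i\in\I_j}$, $j=1,\dots,4$, of size $n$.
\begin{enumerate}
\item On $\D_2$, regress $Y$ onto $\V$ to obtain $\ghat$, and then $\ghat(X,Z)$ onto
$\V_Z$ to obtain $\widetilde m$. Put $\fhat:=\ghat-\widetilde m$.
\item On $\D_3$, regress $\fhat(X,Z)$ onto $\W$ to obtain $\mhat_{\fhat}$.
\item On $\D_4$, regress $Y$ onto $\W$ to obtain $\mhat$.
\item For $i\in\I_1$, let
$L_i:=\{Y_i-\mhat(Z_i)\}\{\fhat(X_i,Z_i)-\mhat_{\fhat}(Z_i)\}$, and compute
\[
\bar L:=\frac1n\sum_{i\in\I_1}L_i,\qquad
S^2:=\frac1n\sum_{i\in\I_1}L_i^2-\bar L^2,\qquad
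T:=\frac{\sqrt n\,\bar L}{S}.
\]
Reject if $T>z_{1-\alpha}$, the $(1-\alpha)$th standard normal quantile.
\end{enumerate}
\end{algorithm}

The general PCM also has a variance weight and a sign correction. In the spline
version, LKSS set the weight to one and omit the correction, which never reverses
the sign for these fits.

\section{Power with series estimators}\label{sec:power}

We begin with our conditions on the distribution of the data.

\begin{assumption}\label{ass}
Let $\mathcal P$ be a class of distributions of $(X,Y,Z)$ on
$[0,1]^{d_X}\times\R\times[0,1]^{d_Z}$. There exist $c,C>0$ and $s\in(0,r]$ such
that, for every $P\in\mathcal P$:
\begin{enumerate}
\item[(a)] $\E[\{Y-m(Z)\}^2\mid X,Z]\leq C$;
\item[(b)] $(X,Z)$ has a Lebesgue density that is at least $c$ on $[0,1]^d$;
\item[(c)] $\|g\|_{\mathcal H_s}\leq C$ and $\|m\|_{\mathcal H_s}\leq C$.
\end{enumerate}
\end{assumption}

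Assumption~\ref{ass} is implied by Assumption~4 of LKSS. Parts (b) and (c) appear
there, and (a) follows by Jensen's inequality from their bound on a conditional
moment of order $2+\delta$. We do not need their lower bound on the conditional
second moment, their upper bound on the density, or their smoothness condition on
the conditional density of $X$ given $Z$.

Our main result holds for every sample size and number of knots.

\begin{theorem}\label{thm:main}
Let $\mathcal P$ satisfy Assumption~\ref{ass}, let $T$ be computed by
Algorithm~\ref{alg}, and put
\[
\Delta:=J^{-2s}+\frac{\sqrt M}{n}.
\]
There exists $C_*>0$, depending only on $c,C,d,r,s$, such that for all $t>0$ and all
$P\in\mathcal P$ with $\tau_P>0$,
\[
\pr_P(T\leq t)\leq C_*(1+t^2)\frac{\Delta}{\tau_P}
+C_*M\exp\Bigl(-\frac{n}{C_*M}\Bigr).
\]
\end{theorem}

The first term compares the signal with the sum of a squared bias and a noise
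level. The second bounds the probability that one of the regressions is badly
conditioned. Choosing $N$ to balance the two parts of $\Delta$ gives the following.

\begin{corollary}\label{cor:rate}
Let $\mathcal P$ satisfy Assumption~\ref{ass} with $r\geq s>d/4$, and let $T$ be
computed by Algorithm~\ref{alg} with $N+1\asymp n^{2/(4s+d)}$. If
$\epsilon_n\cdot n^{4s/(4s+d)}\to\infty$, then for every $\alpha\in(0,1)$,
\[
\inf_{P\in\mathcal P:\,\tau_P\geq\epsilon_n}\pr_P(T>z_{1-\alpha})\to1 .
\]
\end{corollary}

LKSS express their tuning through the basis sizes, requiring
$(N+r)^{d_X}\asymp n^{2d_X/(4s+d)}$ and
$(N+r)^{d_Z}\asymp(N+2r-1)^{d_Z}\asymp n^{2d_Z/(4s+d)}$. This is equivalent to our
condition on $N$. Since they assume $r\geq s\geq3d/4$, Corollary~\ref{cor:rate}
contains their Theorem~7 in full.

\section{Conclusion}\label{sec:conclusion}

The power of the spline PCM at the minimax rate follows from the boundedness of
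least squares, the orthogonality of $h$ to functions of $Z$, and the independence
of the training samples. We close with two questions.

\paragraph*{Type I error at low smoothness}
Like Theorem~7 of LKSS, our results concern power only. Their analysis of the null
distribution, in their Theorem~6, has its own conditions, and we do not claim that
the normal threshold is valid under Assumption~\ref{ass} alone. It would be useful
to know how much smoothness calibration requires.

\paragraph*{Fewer sample splits}
Our proof uses the fact that $\mhat$ is trained on a sample of its own. The version
that LKSS recommend in practice fits both $\mhat$ and $\mhat_{\fhat}$ on $\D_1$, and
one may ask whether it admits an equally short analysis.

\begin{thebibliography}{99}

\bibitem[Boucheron et~al.(2013)]{BLM}
Boucheron, S., Lugosi, G. and Massart, P. (2013).
\emph{Concentration Inequalities}. Oxford University Press.

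\bibitem[Cohen et~al.(2013)]{Cohen}
Cohen, A., Davenport, M.~A. and Leviatan, D. (2013).
On the stability and accuracy of least squares approximations.
\emph{Found. Comput. Math.}, 13, 819--834.

\bibitem[de~Boor(2001)]{deBoor}
de~Boor, C. (2001). \emph{A Practical Guide to Splines}, revised edition. Springer.

\bibitem[de~Boor and Fix(1973)]{deBoorFix}
de~Boor, C. and Fix, G.~J. (1973). Spline approximation by quasiinterpolants.
\emph{J. Approx. Theory}, 8, 19--45.

\bibitem[Huang(2003)]{Huang}
Huang, J.~Z. (2003). Local asymptotics for polynomial spline regression.
\emph{Ann. Statist.}, 31, 1600--1635.

\bibitem[Kim and Ramdas(2024)]{KimRamdas}
Kim, I. and Ramdas, A. (2024). Dimension-agnostic inference using cross
U-statistics. \emph{Bernoulli}, 30, 683--711.

\bibitem[Lee and Zhang(2026)]{LeeZhang}
Lee, C.~E. and Zhang, X. (2026). Testing conditional mean independence.
arXiv:2611.16227.

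\bibitem[Lundborg et~al.(2024)]{LKSS}
Lundborg, A.~R., Kim, I., Shah, R.~D. and Samworth, R.~J. (2024).
The Projected Covariance Measure for assumption-lean variable significance testing.
\emph{Ann. Statist.}, 52, 2851--2878. arXiv:2211.02039.

\bibitem[McClean et~al.(2026)]{McClean}
McClean, A., Balakrishnan, S., Kennedy, E.~H. and Wasserman, L. (2026).
Double cross-fit doubly robust estimators: beyond series regression.
\emph{J. Roy. Statist. Soc. B}, 88, 1469--1491.

\bibitem[Newey and Robins(2018)]{NeweyRobins}
Newey, W.~K. and Robins, J.~M. (2018). Cross-fitting and fast remainder rates for
semiparametric estimation. arXiv:1801.09138.

\bibitem[Rudelson(1999)]{Rudelson}
Rudelson, M. (1999). Random vectors in the isotropic position.
\emph{J. Funct. Anal.}, 164, 60--72.

\bibitem[Shah and Peters(2020)]{ShahPeters}
Shah, R.~D. and Peters, J. (2020). The hardness of conditional independence testing
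and the generalised covariance measure. \emph{Ann. Statist.}, 48, 1514--1538.

\bibitem[Song and Yuan(2026)]{SongYuan}
Song, X. and Yuan, J. (2026). A projection approach to nonparametric significance
and conditional independence testing. arXiv:2602.15289.

\end{thebibliography}

\newpage
\setcounter{section}{0}
\setcounter{equation}{0}
\setcounter{theorem}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thetheorem}{S\arabic{theorem}}

\section*{Supplementary material}

We write $\|v\|_{\D_j}^2:=n^{-1}\sum_{i\in\I_j}v(X_i,Z_i)^2$ for the squared
empirical norm on $\D_j$.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

We may assume that $\Delta\leq\tau$ and $M\leq n$, since otherwise the bound exceeds
one for $C_*\geq2$. As $\Delta\geq\sqrt M/n$, we then have
\begin{equation}\label{eq:sizes}
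1\leq n\Delta\leq n\tau\qquad\text{and}\qquad M/n\leq n\Delta^2\leq n\Delta\tau .
\end{equation}

\emph{Step 1: conditioning.} Let $\mathcal G$ be the $\sigma$-algebra generated by
$(X_i,Z_i)_{i\in\I_2\cup\I_3}$ and $(Z_i)_{i\in\I_4}$. Let $\Omega_0\in\mathcal G$ be
the event that
\begin{equation}\label{eq:norms}
\tfrac12\|v\|^2\leq\|v\|_{\D_j}^2\leq2\|v\|^2
\end{equation}
for all $v\in\U$ when $j=2,3$, and for all $v\in\W$ when $j=4$. By
Lemma~\ref{lem:cells}(b), $\pr(\Omega_0^c)$ is at most the second term in the
theorem. From now on we work on $\Omega_0$, and write $\pr_*$ and $\E_*$ for
probability and expectation given $\mathcal G$.

By \eqref{eq:norms}, all four least squares fits are unique. Each regression is
therefore a fixed linear map from response vectors in $\R^n$ to $\U$; we apply it
to a function by taking the values of that function on the sample. Let $H$, $H_2$,
$H_3$ and $H_4$ be the maps that produce $\ghat$, $\widetilde m$, $\mhat_{\fhat}$
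and $\mhat$ respectively, so that $H_j$ uses $\D_j$. The vectors of fitted values
and of residuals are no longer than the response vector. Hence \eqref{eq:norms}
gives
\begin{equation}\label{eq:stable}
\|Hy\|^2,\ \|H_4y\|^2\leq\frac{2|y|^2}{n}\quad(y\in\R^n),\qquad
\|v-H_jv\|\leq2\|v\|\quad(v\in\U,\ j=2,3).
\end{equation}
Define $A:=(I-H_3)(I-H_2)$ on $\U$. This operator vanishes on $\V_Z$, and $v-Av$ is
always a function of $z$. Thus, for $v\in\U$,
\begin{equation}\label{eq:A}
\|Av\|\leq4\|v\|\qquad\text{and}\qquad\ip{h}{Av}=\ip{h}{v}.
\end{equation}

Let $\zeta:=(Y_i-g(X_i,Z_i))_{i\in\I_2}$ and $\varepsilon:=(Y_i-m(Z_i))_{i\in\I_4}$.
Under $\pr_*$, the $2n$ entries of these vectors are independent and centred, with
variances at most $C$ by Assumption~\ref{ass}(a). Write
\[
u:=\fhat-\mhat_{\fhat}=A\ghat=\underbrace{AHg}_{u_0}+\underbrace{AH\zeta}_{u_1},
\qquad
e:=m-\mhat=\underbrace{m-H_4m}_{e_0}+\underbrace{(-H_4\varepsilon)}_{e_1}.
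\]
Under $\pr_*$, the functions $u_0,e_0$ are fixed, and $u_1$, $e_1$ and $\D_1$ are
independent.

\medskip
\emph{Step 2: the fixed parts.} Lemma~\ref{lem:approx} provides $g^*\in\V$ with
$\|g-g^*\|_\infty\lesssim\sqrt\Delta$. Since $Hg^*=g^*$, \eqref{eq:stable} yields
\[
\|Hg-g\|\leq\|H(g-g^*)\|+\|g-g^*\|\leq3\|g-g^*\|_\infty\lesssim\sqrt\Delta .
\]
The same argument for $m$ and $\W$ gives $\|e_0\|\lesssim\sqrt\Delta$. The lemma
also provides $m^*\in\V_Z$ with $\|m-m^*\|\lesssim\sqrt\Delta$. Now $u_0=Av$ for
$v:=Hg-m^*$, and $\|v-h\|\lesssim\sqrt\Delta\leq\sqrt\tau$. Using \eqref{eq:A}, we
conclude that
\begin{equation}\label{eq:bias}
\|e_0\|^2\lesssim\Delta,\qquad\|u_0\|^2\lesssim\tau,\qquad
(\ip{h}{u_0}-\tau)^2=\ip{h}{v-h}^2\lesssim\Delta\tau .
\end{equation}

\medskip
\emph{Step 3: the noise.} Every linear functional $\lambda$ on $\R^n$ satisfies
$\E_*\lambda(\zeta)^2\leq C\sup_{|y|=1}\lambda(y)^2$. For $|y|=1$ we have
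$\|AHy\|^2\leq32/n$ by \eqref{eq:stable} and \eqref{eq:A}, and so
$\|AHy\|_\infty^2\lesssim M/n$ by Lemma~\ref{lem:cells}(a). Take
$\lambda(y)=\ip{w}{AHy}$ and then $\lambda(y)=(AHy)(x,z)$, and argue in the same way
for $H_4\varepsilon$. For every fixed $w\in L_2(P)$ and every $(x,z)$, this gives
\begin{equation}\label{eq:noise}
\E_*\ip{w}{u_1}^2+\E_*\ip{w}{e_1}^2\lesssim\frac{\|w\|^2}{n},\qquad
\E_*u_1(x,z)^2+\E_*e_1(z)^2\lesssim\frac Mn\leq1 .
\end{equation}
Combining this with \eqref{eq:bias}, Lemma~\ref{lem:cells}(a) for $u_0$, and
\eqref{eq:sizes}, we obtain
\begin{equation}\label{eq:u}
\E_*\|u\|^2\lesssim\tau+\frac Mn\lesssim n\Delta\tau,\qquad
\E_*u(x,z)^2\lesssim M\tau+1\lesssim n\tau .
\end{equation}

\medskip
\emph{Step 4: two moment bounds.} Given $\D_2,\D_3,\D_4$, the $L_i$ are independent
copies of $L:=\{Y-m(Z)+e(Z)\}\,u(X,Z)$, whose conditional mean is
\[
\mu:=\ip{h+e}{u}=\ip{h}{u_0}+\ip{e_0}{u_0}+\ip{h+e_0}{u_1}+\ip{e_1}{u}.
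\]
Apply \eqref{eq:bias} to the first two terms and \eqref{eq:noise} to the last two.
For the final term we first condition on $u$, which is independent of $e_1$. With
\eqref{eq:sizes} and \eqref{eq:u}, this gives
\begin{equation}\label{eq:mean}
\E_*(\mu-\tau)^2\lesssim\Delta\tau+\frac\tau n+\frac{\E_*\|u\|^2}{n}
\lesssim\Delta\tau .
\end{equation}
Next, $\E_*e(z)^2\lesssim e_0(z)^2+1$ by \eqref{eq:noise}. Assumption~\ref{ass}(a),
the independence of $e$ and $u$, \eqref{eq:bias} and \eqref{eq:u} therefore give
\begin{equation}\label{eq:second}
\E_*L^2\lesssim\int\{1+\E_*e(z)^2\}\,\E_*u(x,z)^2\,\mathrm dP
\lesssim\E_*\|u\|^2+n\tau\|e_0\|^2\lesssim n\Delta\tau .
\end{equation}

Finally, if $|\bar L-\tau|<\tau/2$ and $tS/\sqrt n<\tau/2$, then $T>t$. Moreover,
$\E_*(\bar L-\tau)^2\leq\E_*(\mu-\tau)^2+\E_*L^2/n$ and $\E_*S^2\leq\E_*L^2$. By
Markov's inequality, \eqref{eq:mean} and \eqref{eq:second},
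\[
\pr_*(T\leq t)\leq\frac{4}{\tau^2}
\Bigl\{\E_*(\mu-\tau)^2+(1+t^2)\frac{\E_*L^2}{n}\Bigr\}
\lesssim(1+t^2)\frac\Delta\tau
\]
on $\Omega_0$. Taking expectations and adding $\pr(\Omega_0^c)$ completes the
proof. \qed

\subsection{Proof of Corollary~\ref{cor:rate}}

The choice of $N$ gives $\Delta\asymp n^{-4s/(4s+d)}$ and
$n/M\asymp n^{(4s-d)/(4s+d)}$. Thus $\Delta/\epsilon_n\to0$, and $n/M$ grows as a
positive power of $n$. Apply Theorem~\ref{thm:main} with
$t=\max(z_{1-\alpha},1)$. \qed

\section{Auxiliary lemmas}\label{sec:aux}

Both lemmas are classical; we prove them to keep the argument self-contained.

\begin{lemma}\label{lem:cells}
Suppose that Assumption~\ref{ass}(b) holds.
\begin{enumerate}
\item[(a)] Every $v\in\U$ satisfies $\|v\|_\infty^2\lesssim M\|v\|^2$.
\item[(b)] There exists $C_1$, depending only on $c,d,r$, such that for each $j$,
with probability at least $1-C_1Me^{-n/(C_1M)}$, the inequalities \eqref{eq:norms}
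hold for all $v\in\U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The polynomials of degree at most $2r-2$ in each coordinate form a space of
fixed dimension $q:=(2r-1)^d$, on which all norms are equivalent. Rescaling a cell
$Q$ to the unit cube, we find that
$\sup_Qv^2\lesssim M\int_Qv^2\,\mathrm dx\,\mathrm dz\leq M\|v\|^2/c$.

(b) Choose an $L_2(P)$-orthonormal basis of $\U$ consisting of $q$ functions
supported on each cell. Its empirical Gram matrix is block diagonal, with $M$ blocks
of size $q$, and has the identity as its mean. Each entry is an average of $n$
independent copies of a product $\phi\phi'$ of two basis functions. By (a),
$\|\phi\phi'\|_\infty\lesssim M$ and
$\|\phi\phi'\|^2\leq\|\phi\|_\infty^2\lesssim M$.

Bernstein's inequality \citep[Chapter~2]{BLM} states that an average of $n$
independent centred variables, bounded in modulus by $b$ and with variances at most
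$\sigma^2$, exceeds $a$ in modulus with probability at most
$2\exp\{-na^2/(2\sigma^2+2ab/3)\}$. Take $a=1/(2q)$ and a union bound over the
$q^2M$ entries of the blocks. With the stated probability, every block is within
$1/2$ of the identity in Frobenius norm. All eigenvalues of the Gram matrix then lie
in $[1/2,3/2]$, which implies \eqref{eq:norms}.
\end{proof}

For the second lemma, let $B$ be the cardinal B-spline of order $k$, that is, the
$k$-fold convolution of the indicator of $[0,1)$. It is a spline of order $k$ with
integer knots, takes values in $[0,1]$ and vanishes outside $[0,k)$. Every polynomial
of degree less than $k$ is a locally finite linear combination of its integer
translates \citep[Chapter~IX]{deBoor}.

\begin{lemma}\label{lem:approx}
Let $p\leq d$ and $s\leq k\leq2r-1$. If $f:[0,1]^p\to\R$ satisfies
$\|f\|_{\mathcal H_s}\leq C$, then there exists $f^*\in\Sp^p_{k,N}$ with
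$\|f-f^*\|_\infty\lesssim J^{-s}$.
\end{lemma}

\begin{proof}
For $\ell\in\mathbb Z^p$, put $B_\ell(x):=\prod_{i=1}^pB(Jx_i-\ell_i)$, keeping only
those $\ell$ for which $B_\ell$ is non-zero at some point $x^\ell\in[0,1)^p$. Every
polynomial $\pi$ of degree less than $k$ in each coordinate has an expansion
$\pi=\sum_\ell c_\ell(\pi)B_\ell$ on the cube. On a cell $Q$, at most $k^p$ of the
$B_\ell$ are not identically zero, and their restrictions span this
$k^p$-dimensional space of polynomials. They are therefore a basis for it. Hence each
$c_\ell$ is uniquely defined and linear, and rescaling $Q$ to the unit cube shows that
$|c_\ell(\pi)|\lesssim\sup_Q|\pi|$ whenever $B_\ell$ is not identically zero on $Q$.

Let $\pi_x$ be the Taylor polynomial of $f$ at $x$ of degree $s_0<k$, so that
$|f(x')-\pi_x(x')|\lesssim|x'-x|^s$. Define
$f^*:=\sum_\ell c_\ell(\pi_{x^\ell})B_\ell$. For $x$ in a cell $Q$, we have
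$f(x)=\pi_x(x)$, and so
\[
f^*(x)-f(x)=\sum_\ell c_\ell(\pi_{x^\ell}-\pi_x)B_\ell(x).
\]
At most $k^p$ terms are non-zero. In each of them, $x^\ell$ and $x$ are within
distance $k\sqrt p/J$ of every point of $Q$. Comparing both Taylor polynomials with
$f$ gives $\sup_Q|\pi_{x^\ell}-\pi_x|\lesssim J^{-s}$, and the result follows.
\end{proof}

\section{A discussion of the analysis of Lundborg et al.}\label{sec:discussion}

Nothing in this section is needed for the proofs above.

\subsection{Nesting of the spline spaces}

The proof of Theorem~7 in LKSS treats $\V_Z$, and products of two of its members, as
lying in $\W=\Sp^{d_Z}_{2r-1,N}$. With the simple knots of their definition, this
fails when $r\geq2$ and $N\geq1$. For example, a piecewise linear function with a kink
is not a continuously differentiable quadratic spline. The inclusions do hold if $\W$
is enlarged by repeating knots. Our proof uses neither inclusion. It applies
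unchanged to any linear space $\W$ of functions of $z$ with
$\Sp^{d_Z}_{2r-1,N}\subseteq\W\subseteq\U$, so it covers both the test as defined and
the enlarged version.

\subsection{The general Type I error theorem}

Theorem~4 of LKSS asserts a $N(0,1)$ null limit for $T$ with general regression
methods, over classes that may depend on $n$. We neither use nor reprove it. As
stated it needs a further condition, as the following example shows.

Let $k:=n^{1/7}$ and $Z\sim\mathrm{Bernoulli}(k/n)$. Given $Z=0$, let $X$ be a
uniform random sign. Given $Z=1$, let $X=1-k^2$ with probability $k^{-2}$, and $X=1$
otherwise. Let $Y$ be a uniform random sign independent of $(X,Z)$. Then
$\E(X\mid Z)=0$, $\E X^2\to1$ and $\E X^4\leq2$. Take the deterministic estimates
$\fhat(x,z)=x$, $\mhat_{\fhat}=0$ and $\mhat(z)=-\sqrt n\,z/k$.

We have $k^{-1}\sum_{i\in\I_1}Z_i\to1$ in probability. Also, with probability at least
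$1-1/k$, every $i\in\I_1$ with $Z_i=1$ has $X_i=1$. On that event,
\[
\frac1n\sum_{i\in\I_1}\mhat(Z_i)^2=\frac1n\sum_{i\in\I_1}\mhat(Z_i)^2X_i^2
=\frac1{k^2}\sum_{i\in\I_1}Z_i ,
\]
which tends to zero in probability. Since $m=0$ and $\mhat_{\fhat}$ has no error,
their Assumption~3 and the remaining conditions of their Theorem~4(i) hold, with
$\delta=2$. On the same event, however, $L_i=X_iY_i+\sqrt n\,Z_i/k$. Hence
$\sqrt n\,\bar L$ converges in distribution to $N(1,1)$ and $S\to1$ in probability,
so the limit of $T$ is $N(1,1)$.

The example is excluded if the conditional variance of $\fhat(X,Z)$ given $Z$ and
$\fhat$ is at most a constant multiple of its average over $Z$. LKSS mention this
condition as sufficient for their Assumption~3(b).

\end{document}
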